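# Conway mutation and Khovanov homology: the unreduced theory over fields, and a counterexample over ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotelskiy, Watson and Zibrowius proved that reduced Khovanov homology over any field is invariant under component-preserving mutation. They left open the unreduced, Bar-Natan and integral theories. We prove that positive (orientation-preserving) mutation preserves the homotopy type of the whole Bar-Natan complex over every field, and hence unreduced Khovanov homology. We also prove that integral Khovanov homology, reduced or unreduced, is not invariant under component-preserving mutation of links.

## 1. Results

A Conway sphere splits a link into two four-ended tangles, which can be reglued by three involutions. Suppose the sphere meets only one component of the link, as it always does for a knot. Then all three mutations are component-preserving. Exactly one of them takes incoming ends to incoming ends, namely the one that exchanges the two strands of each tangle. We call it the *positive* mutation. Basepoints always lie on the component meeting the sphere.

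Let $CBN(L)$ be the reduced Bar-Natan complex over $\mathbb Z[G]$. Setting $G=0$ gives reduced Khovanov homology $\widetilde{Kh}$. By Naot's theorem [N], [ILM, Theorem 2.17], $CBN(L)$ determines the complex of every rank-two Frobenius system. In particular, the unreduced Khovanov complex, as a complex over $A=\mathbb Z[X]/(X^2)$, is

$$CKh(L)\simeq CBN(L)\otimes_{\mathbb Z[G]}A,\qquad G\mapsto 2X. \tag{1}$$

### Previous results

- Mutation that does not preserve components can change Khovanov homology (Wehrli [W1]).
- Khovanov homology over $\mathbb F_2$ is mutation invariant (Bloom [Bl], Wehrli [W2]).
- Reduced $\mathfrak{sl}(n)$ homology is invariant under positive mutation for odd $n$ (Jaeger [J]).
- Bar-Natan homology in characteristic 2, and the Rasmussen invariant over any field, are mutation invariant [KWZ1].
- The best result for Khovanov homology in other characteristics is the following.

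> **Theorem (Kotelskiy–Watson–Zibrowius [KWZ2]).** Over any field $k$, the bigraded vector space $\widetilde{Kh}(L;k)$ is invariant under component-preserving mutation.

Section 4 of [KWZ2] notes that the proof does not readily adapt to integer coefficients, nor to unreduced or Bar-Natan homology over fields. We address both questions.

### New results

**Theorem 1.** *Let $k$ be any field and let $L'$ be a positive mutant of a knot or link $L$. Then $CBN(L;k)$ and $CBN(L';k)$ are homotopy equivalent as bigraded complexes over $k[G]$. In particular, $L$ and $L'$ have isomorphic unreduced Khovanov homology and isomorphic Bar-Natan homology over $k$.*

**Corollary 2.** *For a Montesinos knot with an even denominator, $CBN(\,\cdot\,;k)$ and $Kh(\,\cdot\,;k)$ do not depend on the order of the rational tangles.*

In pretzel notation, let $3^\circ$ denote a column of three half twists with a small unknotted circle around its two strands. The three-component links

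$$L=P(2,\,3^\circ,\,-3^\circ,\,-3),\qquad L'=P(3^\circ,\,2,\,-3^\circ,\,-3)$$

are positive mutants. Call the component that is not a small circle the *main* component.

**Theorem 3.**

*(a) Let $\operatorname{char}k\ne2$, and let $X,Y$ be the dot operators of the two small circles on $H=\widetilde{Kh}(\,\cdot\,;k)$. Then $XH\cap YH$ has dimension $1$ for $L$ and dimension $0$ for $L'$. So the Khovanov module structure [HN] is not invariant under component-preserving mutation.*

*(b) Tie knots $J$ and $J'$ into the two small circles of both links. For some choice of $J,J'\in\{\text{unknot},\,T_{2,3},\,T_{5,6}\}$, the resulting positive mutants have different numbers of $\mathbb Z/5$ summands in $\widetilde{Kh}(\,\cdot\,;\mathbb Z)$.*

*(c) The same holds for unreduced $Kh(\,\cdot\,;\mathbb Z)$, possibly after also tying a trefoil into the main component.*

Thus the theorem of [KWZ2] and Theorem 1 are both false over $\mathbb Z$, even for ungraded groups.

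**Scope.** Theorem 1 does not cover orientation-reversing mutations in general, and Theorem 3 does not decide the integral question for knots. Theorem 3(b) locates a counterexample among nine explicit pairs without singling one out. Parts (b) and (c) use two published computer calculations, stated in §3.4 and §3.5. No other step uses a computer.

## 2. Proof of Theorem 1

### 2.1 Results used from [KWZ1, KWZ2]

Fix a field $k$. Label the tangle ends $*,e_1,e_2,e_3$, counterclockwise from the top left. A tangle has *type* $e_i$ if it joins $*$ to $e_i$.

The algebra $\mathcal B$ has two objects, the crossingless tangles $\bullet$ (type $e_3$) and $\circ$ (type $e_1$). It is generated by the saddles $S$ and the dots $D_\bullet,D_\circ$, with $SD=DS=0$. Put $G=S^2-D_\bullet-D_\circ$. A tangle $T$ has a bigraded complex $\mathcal D(T)$ over $\mathcal B$, and $\mathcal D_n(T)$ is the cone of $G^n$ on $\mathcal D(T)$.

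**(F1)** Every bigraded complex over $\mathcal B$ is, uniquely up to homotopy, a sum of complexes of arcs and of closed curves with local systems on the four-punctured sphere. The complex of a closed curve is a cyclic word of generators, joined by arrows labelled alternately by positive powers of $D$ and of $S$. Its local system may be placed on any one arrow. Negating the local system of $\gamma$ does not change $H^*\mathrm{Mor}(\gamma,\gamma')$ unless $\gamma'$ has the same underlying curve. [KWZ2, §2]

**(F2)** $CBN((-T_1)\cup T_2)\simeq \mathrm{Mor}(\mathcal D(T_1),\mathcal D(T_2))$ over $k[G]$, where $-T_1$ is the mirror image. [KWZ1, Proposition 4.31]

**(F3)** The curves of $\mathcal D(T)$ and $\mathcal D_n(T)$ are natural under the group $PSL_2(\mathbb Z)$ of mapping classes fixing $*$. We call applying such a class *reframing*. [KWZ2, §3.3]

**(F4)** The mutation exchanging $*$ and $e_2$ acts on $\mathcal D(T)$ by $D\mapsto -D$, $S\mapsto S$. [KWZ1, Theorem 9.8]

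**(F5)** If $T$ has type $e_1$, then $D_\bullet\cdot\mathrm{id}$ is null-homotopic on every summand of $\mathcal D(T)$ and $\mathcal D_n(T)$. The same holds for type $e_3$ and $D_\circ$. [KWZ2, §3.5]

**(F6)** No component of $\mathcal D(T)$ wraps around $*$. Every component of $\mathcal D_1(T)$ is *rational* or *special*. When pulled tight, rational curves avoid $*$. A special curve has an even number of $D$-arrows, all of exponent one. [KWZ2, §§3.4, 4, 7.1]

By a *curve of $T$* we mean a closed component of $\mathcal D(T)$ or of some $\mathcal D_n(T)$.

### 2.2 Tight curves

Give the punctured sphere the flat metric of its cover $\mathbb R^2\smallsetminus\mathbb Z^2$. Modulo 2, the punctures $*,e_1,e_2,e_3$ lift to $(0,0),(0,1),(1,1),(1,0)$. The metric completion of the universal cover is CAT(0), so geodesics between its points are unique.

Peripheral loops, and straight lines missing the lattice, cannot be graded. Every other closed curve pulls tight to a cyclic sequence of *segments*, that is, straight arcs between distinct punctures. At each visit to a puncture the curve winds through an angle of absolute value at least $\pi$. It *wraps* there if this value exceeds $\pi$. If it does not wrap, its lift goes straight on, and on the sphere it leaves along the segment by which it arrived.

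Let $\ell_1$ and $\ell_3$ be the segments from $*$ to $e_1$ and $e_3$ covered by the lines $x\in2\mathbb Z$ and $y\in2\mathbb Z$. Their complement is a square around $e_2$. The word of a curve records its essential crossings with these segments:

- An arrow $D_\bullet^a$ records $a$ successive crossings of $\ell_1$ while circling $e_1$. Likewise for $D_\circ^a$, $\ell_3$ and $e_3$.
- An arrow $S^a$ records a passage through the square, past $a$ of its corners.
- The direction of an arrow records the side on which the relevant puncture lies.

Call an arrow *short* if its label is $D_\bullet$, $S$ or $S^2$. Call a sequence of arrows *directed* if they all point the same way. A path moving monotonically along a strip $j<y<j+1$ keeps $e_1$ and $e_2$ on one side, so it reads a directed sequence of short arrows.

### 2.3 Higher dot-sliding homotopies

Let $R=\mathrm{End}(\bullet)=k[u,v]/(uv)$, where $u=D_\bullet$ and $v=S^2$, so that $G=v-u$. The functor $\mathrm{Mor}(\bullet,-)$ sends $\bullet$ to $R$, sends $\circ$ to $R/u=k[v]$, and kills $D_\circ$.

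**Lemma 4.** *Let $T$ have type $e_1$, and let $C$ be homotopy equivalent to $\mathcal D(T)$ or $\mathcal D_n(T)$. Let $M'$ be a graded direct summand of $\mathrm{Mor}(\bullet,C)$ consisting of copies of $R$ and $c$ copies of $R/u$. Then*
$$\dim_k H^*(M'/GM')\le c.$$

The proof iterates Bar-Natan's dot-sliding homotopies. Related constructions appear in [GHM] and, over $\mathbb F_2$, in [LS].

*Proof.* Let $M$ be $\mathrm{Mor}(\bullet,-)$ applied to the cube complex of a diagram of $T$. Follow the strand from $*$ to $e_1$. It passes through crossings $N$ times, and $N$ is even. Let $D_0,\dots,D_N$ be the dots on its successive edges. On $M$ we have $D_0=0$ and $D_N=u$. Put $y_j=D_j$ for even $j$, and $y_j=-D_j-G$ for odd $j$.

Let $h_j$ be the reversed saddle at the $j$-th crossing. With a suitable sign it satisfies $[d,h_j]=y_j-y_{j-1}$ [KWZ2, §6]. It commutes with all dots. Since the saddle is connected, $D_{j-1}h_j=D_jh_j$, and therefore
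$$(y_{j-1}+y_j)h_j=-Gh_j .$$

Set $h^{(0)}=1$ and $h^{(m)}=\sum_{j_1<\dots<j_m}h_{j_1}\cdots h_{j_m}$. By the Leibniz rule and telescoping, the coefficient of $h_{i_1}\cdots h_{i_{m-1}}$ in $[d,h^{(m)}]$ is
$$-y_0+\sum_{r=1}^{m-1}(-1)^{r-1}(y_{i_r-1}+y_{i_r})+(-1)^{m-1}y_N .$$
Hence $[d,h^{(m)}]=c_mh^{(m-1)}$, where $c_m=u$ for odd $m$ and $c_m=-v$ for even $m$.

Let $F$ be the free resolution of $R/u$ with basis $f_0,f_1,\dots$ and $df_m=c_mf_{m-1}$. Then $f_m\otimes z\mapsto h^{(m)}z$ is a chain map $F\otimes_RM\to M$, left inverse to $z\mapsto f_0\otimes z$. So in the derived category of $R$, the complex $M$ is a retract of $R/u\otimes^{L}_RM$, which is represented by a complex of $k[v]$-modules. Taking cones of $G^n$ and direct summands, we see that $M'$ is also a retract of a complex of $k[v]$-modules.

A complex over the principal ideal domain $k[v]$ is isomorphic in the derived category to its cohomology, and this property passes to retracts. So $M'$ is isomorphic to a sum of shifts of $r$ copies of $k[v]$ and $s$ modules of the form $k[v]/v^a$. Since $G$ is injective on the terms of $M'$, this gives $\dim H^*(M'/GM')=r+2s$.

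Over $R$, the module $k[v]$ has Betti numbers $1,1,1,\dots$. The module $k[v]/v^a$ has Betti numbers $1,2,2,\dots$, because $(u,v^a)\cong R/v\oplus R/u$. Hence
$$\dim H^{-j}(M'\otimes_R^Lk)=r+2s\qquad\text{for } j\gg0 .$$
Now filter $M'$ by its terms. For $j\gg0$ the copies of $R$ contribute nothing to this dimension, and each copy of $R/u$ contributes at most $1$. So $r+2s\le c$. ∎

### 2.4 A new restriction on the curves

**Proposition 5.** *Let $T$ have type $e_i$, and let $\gamma$ be a curve of $T$, pulled tight.*

*(a) $\gamma$ does not wrap at $e_i$.*

*(b) Every segment of $\gamma$ with one end at $e_i$ has its other end at $*$.*

*(c) If $\gamma$ visits $e_i$ and does not wrap at $*$, then its underlying curve is special.*

*Proof.* (a) This follows an argument in [KWZ2, §7.2]. The directions of segments from $e_i$ to $*$ are dense. So if $\gamma$ wraps at $e_i$, it crosses some such segment twice during one visit. Reframe so that this segment is $\ell_1$. Then $T$ has type $e_1$, and the word of $\gamma$ has an arrow $D_\bullet^a$ with $a\ge2$.

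Consider a generator at one end of this arrow. For any $h$, the component of $dh+hd$ from that generator to itself has no term linear in $D_\bullet$. This contradicts (F5).

(b) Suppose not. After reframing, $T$ has type $e_1$ and $\gamma$ contains the horizontal segment from $e_1$ to $e_2$. By (a), a lift of $\gamma$ passes through a lift $\tilde e$ of $e_1$ and is horizontal on both sides of it. This passage gives an arrow $\alpha$ labelled $D_\bullet$.

Suppose first that the word of $\gamma$ contains no $\circ$. Then $\mathrm{Mor}(\bullet,\gamma)/G$ is a nonzero bounded free complex over $k[v]/v^2$ with differential divisible by $v$. Its top cohomology is nonzero, which contradicts Lemma 4 with $c=0$.

Otherwise, put the local system on a $D_\circ$-arrow and cut the word at all $D_\circ$-arrows. The piece containing $\alpha$ has the form
$$\circ-\bullet-\cdots-\bullet-\circ ,$$
with $m$ generators $\bullet$ and $m+1$ arrows. It gives a summand $M'$ as in Lemma 4, with $c=2$. The space $M'/GM'$ has basis vectors $1,v$ for each $\bullet$ and one basis vector for each $\circ$. Its dimension is $2m+2$, so by Lemma 4 its differential has rank at least $m$.

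An arrow that is not short is divisible by $G$ and contributes zero to this differential. A short arrow contributes one matrix entry. Two short arrows leaving the same $\bullet$ lie in one column, and two entering the same $\bullet$ lie in one row.

So if the arrows on one side of $\alpha$ are not a directed sequence of short arrows, their rank is smaller than their number. If this happened on both sides, the total rank would be at most $m-1$. Hence on one side of $\alpha$ the arrows form a directed sequence $S^2,D_\bullet,\dots,S^2,D_\bullet,S$, possibly just $S$.

This is the sequence read by a straight path from $\tilde e$ across an adjacent horizontal strip of height one. So the next lift of $\ell_3$ crossed by $\gamma$ on that side lies in the opposite boundary of this flat strip. By uniqueness of geodesics, $\gamma$ runs from $\tilde e$ to that lift in a straight line across the strip. But $\gamma$ leaves $\tilde e$ horizontally, a contradiction.

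(c) By (a), (b) and the hypothesis, $\gamma$ runs back and forth along one segment between $e_i$ and $*$. Reframe so that this segment is $\ell_3$. Then $T$ has type $e_3$, and the word of $\gamma$ consists of directed pieces
$$\circ\xrightarrow{S}\bullet\xrightarrow{D}\bullet\xrightarrow{S^2}\cdots\xrightarrow{D}\bullet\xrightarrow{S}\circ$$
joined by powers of $D_\circ$. Put the local system on one of the latter.

Reversing every $D_\bullet$-arrow, with label $1$, gives a null-homotopy of $D_\bullet\cdot\mathrm{id}$. Reversing every $S^2$-arrow with label $1$, and every $S$-arrow with label $S$, gives a null-homotopy of $S^2\cdot\mathrm{id}$. Together with (F5), this shows that $G\cdot\mathrm{id}$ is null-homotopic on $\gamma$.

So $\gamma$ is a summand of the cone of $G$ on $\gamma$, and hence of the cone of $G$ on $\mathcal D(T)$ or $\mathcal D_n(T)$. Up to shifts, these cones are one or two copies of $\mathcal D_1(T)$. Since $\gamma$ visits $*$, it is special by (F6). ∎

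Part (b) also shows that every rational component of $\mathcal D_1(T)$ detects the type of $T$. In [KWZ2] this is proved for components of odd length.

### 2.5 Proof of Theorem 1

Write $L=(-T_1)\cup T_2$. The two tangles have different types, so after reframing $T_1$ has type $e_1$ and $T_2$ has type $e_3$. The positive mutation exchanges $*$ and $e_2$. We apply it to $T_1$.

For a closed curve $\gamma$, let $\delta(\gamma)$ be the sum of the exponents of its $D$-arrows. By (F4), the mutation fixes the arcs of $\mathcal D(T_1)$ and multiplies the local system of each closed component $\gamma$ by $(-1)^{\delta(\gamma)}$.

**Claim.** *If a closed curve $\gamma$ underlies components of both $\mathcal D(T_1)$ and $\mathcal D_n(T_2)$, then $\delta(\gamma)$ is even.*

By (F6), $\gamma$ does not wrap at $*$. If it visits $e_1$ or $e_3$, apply Proposition 5(c) to $T_1$ or $T_2$ respectively. Then $\gamma$ is special, so $\delta(\gamma)$ is even.

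Otherwise $\gamma$ visits only $e_2$ and $*$. It is then a concatenation of paths that go from $e_2$ to $*$ and return along the same segment. So it is null-homotopic in $S^2\smallsetminus\{e_1,e_3\}$. The number $\delta(\gamma)$ counts its crossings with the arc $\ell_1\cup\ell_3$ from $e_1$ to $e_3$, and is therefore even. This proves the claim.

By the claim, (F1) and (F2), the bigraded space
$$H^*\big(CBN(L;k)/G^n\big)\cong H^*\mathrm{Mor}(\mathcal D(T_1),\mathcal D_n(T_2))$$
is unchanged by the mutation, for every $n\ge1$. (The isomorphism involves a shift depending only on $n$.) It remains to see that these spaces determine the complex.

A finite bigraded free complex over $k[G]$ is homotopy equivalent to a sum of shifts of $k[G]$ and of cones of powers $G^j$. Let $F$ and $E_j$ be the differences, between $L$ and $L'$, of the Laurent polynomials recording these shifts. Let $t$ record homological degree and let $z=q^{-2}$ be the degree of $G$. The equality of Poincaré polynomials, multiplied by $1-z$, says that
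$$F\,(1-z^n)+\sum_{j\ge1}E_j\,(1-z^{\min(j,n)})(1+t^{-1}z^{\max(j,n)})=0\qquad(n\ge0).$$
Put $\Sigma=\sum_jE_j(1-z^j)$. Large $n$ gives $F+\Sigma=0=F-t^{-1}\Sigma$, so $F=\Sigma=0$. If $j$ is the largest index with $E_j\neq0$, then $n=j-1$ gives $E_j(1+t^{-1})(z^j-z^{j-1})=0$, which is impossible.

So the two complexes are homotopy equivalent. The statement about unreduced homology follows from (1). ∎

**Proof of Corollary 2.** Let $T$ be the sum of two adjacent rational tangles. It is invariant under rotation about the horizontal axis, and each of the other two rotations exchanges the two summands.

Either $T$ or its complement contains the tangle with even denominator, and so joins its two left ends. The horizontal rotation preserves the strands of that tangle, so it is not the positive mutation. Hence every adjacent transposition is a positive mutation, and Theorem 1 applies. ∎

## 3. Proof of Theorem 3

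### 3.1 Set-up

We now use Bar-Natan's dotted cobordism category for ordinary Khovanov homology [BN1], in which dots square to zero. Until §3.5, coefficients lie in a field $k$ of characteristic other than 2. We suppress overall grading shifts.

Let $I$ be the tangle of two horizontal arcs, with top and bottom dots $x,y$. Let $E$ be the tangle of two vertical arcs, with left and right dots $l,r$. Let $S$ denote either saddle, and put $v=x+y$ and $w=y-x$. Then
$$S^2=v\text{ on }I,\qquad S^2=l+r\text{ on }E,\qquad Sw=wS=vw=0 .$$

Horizontal juxtaposition is written $+$ for tangles and $\otimes$ for complexes. On the term with indices $(i,j)$, the differential is $d\otimes1+(-1)^i\,1\otimes d$. We write $dU=fV+gV'$ to mean that the components of $d$ out of the term $U$ are $f\colon U\to V$ and $g\colon U\to V'$.

Let $C_n$ be a column of $n$ vertical half twists. For $n>0$ its complex is homotopy equivalent to the standard twist complex (see [K1, §6.2], [MS, §3])
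$$Q_n=\big[E\xrightarrow{S}I_1\xrightarrow{w}I_2\xrightarrow{v}I_3\xrightarrow{w}I_4\xrightarrow{v}\cdots\to I_n\big],$$
with $E$ in degree $0$. Likewise $Q_{-2}=[I\xrightarrow{w}I\xrightarrow{S}E]$. There is a chain map
$$\epsilon\colon Q_5\to Q_1,\qquad I_4\xrightarrow{S}E,\quad I_5\xrightarrow{1}I_1 .$$

Consider a chain map between complexes of the form $Q_a$ or $Q_a\otimes Q_b$. Its *identity coefficients* are the coefficients of $\mathrm{id}_I$ in its components between copies of $I$. Neither the differentials nor the maps factoring through $E$ have such a coefficient. So identity coefficients are homotopy invariant, and they multiply as matrices under composition.

Let $W$ be $C_3$ with a small circle around its two strands, and put $T=C_3+W$. Then
$$L=(-T)\cup(C_2+W),\qquad L'=(-T)\cup(W+C_2).$$
The strands of $T$ join left ends to right ends, and those of $C_2+W$ join top ends to bottom ends. So the positive mutation is rotation in the plane. It takes $C_2+W$ to $W+C_2$.

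The Khovanov complex of $(-T)\cup T'$ is the complex of morphisms from the complex of $T$ to that of $T'$. Setting the dot at the top left end to zero gives the reduced complex. We write $\widetilde{\mathrm{Hom}}$ for morphisms in this quotient category. There $x=l=0$. With $\tau=S^2$ we have
$$v=w=\tau\text{ on }I,\qquad r=\tau\text{ on }E,\qquad S^3=0,$$
and $1,S,\tau$ form a basis of the morphisms out of either object.

### 3.2 The dot on the small circle

**Lemma 6.** *The complex of $W$ is homotopy equivalent to $Q_5\oplus Q_1$. The dot on the circle is homotopic to a nonzero multiple of $\epsilon$ plus diagonal terms. Up to sign, each diagonal term is a dot on an open strand.*

*Proof.* Two vertical strands with a circle around them form the tangle $C_2+C_{-2}$. Let $U_{ij}$, for $0\le i,j\le2$, be the terms of $Q_2\otimes Q_{-2}$. Deloop $U_{02}=E\otimes E$ into two copies $U',U''$ of $E$, in which the middle circle is undotted and dotted respectively. Then

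$$\begin{aligned}
dU_{00}&=SU_{10}, & dU_{01}&=SU_{11}+U''+rU', & dU'&=U_{12}, & dU''&=lU_{12},\\
dU_{10}&=w(U_{20}-U_{11}), & dU_{11}&=wU_{21}-SU_{12}, & dU_{20}&=wU_{21}, & dU_{21}&=SU_{22}.
\end{aligned}$$

Put $V=U_{11}+SU'$ and $Z=U_{20}-V$. The complex splits into the contractible pieces $[U_{01}\to dU_{01}]$ and $[U'\to U_{12}]$, together with
$$Q_2=[U_{00}\xrightarrow{S}U_{10}\xrightarrow{w}Z],\qquad Q_{-2}=[U_{20}\xrightarrow{w}U_{21}\xrightarrow{S}U_{22}].$$

Let $X$ be the dot on the upper edge joining the two columns. This edge lies on the circle. Modulo the contractible pieces,
$$XV=xU_{11}+SU''=(x-v)V=-yV,\qquad\text{so}\qquad XZ=vU_{20}-yZ .$$
Thus $X$ has three blocks:

- On $Q_{-2}$ it is $(x,x,l)$, the top left dot.
- On $Q_2$ it is $(r,x,-y)$. The homotopy $S\colon U_{10}\to U_{00}$ identifies this with $-(l,y,y)$, minus the bottom left dot.
- Its only off-diagonal component is $v\colon Z\to U_{20}$.

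The last map lies in the lowest homological degree of $H^*\mathrm{Hom}(Q_2,Q_{-2})$, and spans the top quantum degree there.

Now stack $C_3$ on the tangle. This is an autoequivalence of the homotopy category, taking $Q_2$ to $Q_5$ and $Q_{-2}$ to $Q_1$. The lowest degree of $\mathrm{Hom}(Q_5,Q_1)$ consists of maps $I_5\to E$. It contains no nonzero cycle, because composition with $S$ is injective on these maps. In the next degree, the cycles of top quantum degree are the multiples of $\epsilon$, and $\epsilon$ is not null-homotopic. So the off-diagonal component becomes a nonzero multiple of $\epsilon$. ∎

For $a,b\in\{1,5\}$ put

$$H_{ba}=\begin{cases}H^*\widetilde{\mathrm{Hom}}(Q_3\otimes Q_b,\;Q_2\otimes Q_a)&\text{for }L,\\[2pt] H^*\widetilde{\mathrm{Hom}}(Q_3\otimes Q_b,\;Q_a\otimes Q_2)&\text{for }L'.\end{cases}$$

Each $H_{ba}$ is the reduced homology of a pretzel *knot*, on which every dot acts as zero. By Lemma 6, $H=\bigoplus H_{ba}$. Up to nonzero scalars, the only components of the two dot operators are
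$$X\colon H_{b5}\to H_{b1},\qquad Y\colon H_{1a}\to H_{5a},$$
given by composing with $\epsilon$ on the target and on the source respectively. Hence
$$XH\cap YH=XH_{55}\cap YH_{11}. \tag{2}$$

The knot for $H_{11}$ is glued from the rational tangles $4/3$ and $3/2$. It is the unknot, so $\dim H_{11}=1$.

### 3.3 Proof of Theorem 3(a)

Let $\pi\colon Q_3\to Q_2$ be the map forgetting $I_3$.

**The link $L$.** Here $H_{11}$ is spanned by $\pi\otimes1$. We have
$$(\pi\otimes1)(1\otimes\epsilon)=(1\otimes\epsilon)(\pi\otimes1),$$
and this map has a nonzero identity coefficient. So it is a nonzero element of $YH_{11}\cap XH_{55}$, and (2) has dimension one.

**The link $L'$.** A flype gives a homogeneous homotopy equivalence $\psi\colon Q_2\otimes Q_1\to Q_1\otimes Q_2$. Each side has one copy of $I$ in degree $2$ and one in degree $3$. So $\psi$ has degree zero, and its identity coefficient from the term $(2,1)$ to the term $(1,2)$ is nonzero.

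Thus $H_{11}$ is spanned by $\psi(\pi\otimes1)$, and $YH_{11}$ is spanned by
$$\theta=\psi(\pi\otimes\epsilon)\colon Q_3\otimes Q_5\to Q_1\otimes Q_2 .$$
Write $M=Q_3\otimes Q_5$ and $N=Q_5\otimes Q_2$. We show that $\theta$ is not homotopic to $(\epsilon\otimes1)g$ for any chain map $g\colon M\to N$. We may assume that $g$ has degree zero.

In the quotient category, for $i,j\ge1$,
$$dM_{ij}=\tau M_{i+1,j}+(-1)^i\tau M_{i,j+1},\qquad dN_{ij}=\tau N_{i+1,j}+(-1)^i\tau N_{i,j+1},$$
where terms out of range are zero. The two complexes behave differently on their copies of $E$. On $E\otimes I$ the map $1\otimes v$ is $2r=2\tau$, while on $I\otimes E$ the map $v\otimes 1$ is $2l=0$. So
$$dM_{04}=SM_{14}+2\tau M_{05},\qquad dM_{05}=SM_{15},\qquad dN_{i0}=(-1)^iSN_{i1}\quad(i\ge1).$$

Let $z_0,\dots,z_4$ be the terms of $Q_4$. These formulas show that the following is a chain map $\zeta\colon Q_4\to M$ of degree $4$:
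$$z_0\mapsto M_{04},\quad z_1\mapsto M_{14}+2SM_{05},\quad z_2\mapsto M_{24}+M_{15},\quad z_3\mapsto M_{34}+2M_{25},\quad z_4\mapsto M_{35}.$$
The map $\pi\otimes\epsilon$ kills $M_{34}$ and sends $M_{25}$ identically to the term $(2,1)$. Since $2\ne0$, the map $\theta\zeta$ has a nonzero identity coefficient on $z_3$.

On the other hand, let $f\colon Q_4\to N$ be any chain map of degree $4$.

1. The terms of $N$ in degree $4$ are $N_{40},N_{31},N_{22}$. Since $S^3=0$, we have $df(z_0)=\lambda SN_{41}$ for some $\lambda\in k$.
2. The equation $f(z_1)S=df(z_0)$ forces $f(z_1)\equiv\lambda N_{41}$ modulo $\tau$. So $df(z_1)=\lambda\tau(N_{51}+N_{42})$.
3. The terms in degree $6$ are $N_{51}$ and $N_{42}$. Hence $f(z_2)\equiv\lambda(N_{51}+N_{42})$ modulo $\tau$.
4. Therefore $f(z_3)\tau=df(z_2)=\lambda\tau(-N_{52}+N_{52})=0$.

So $f$ has zero identity coefficient on $z_3$. Taking $f=g\zeta$, the same is true of $(\epsilon\otimes1)g\zeta$. Hence $\theta\notin XH_{55}$, and (2) is zero. ∎

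### 3.4 The links $L$ and $L'$ have no odd reduced torsion

We use the following published computation.

> **(C1)** Prime knots with at most 12 crossings have torsion-free reduced integral Khovanov homology [Sh], [T].

**Lemma 7.** *$\widetilde{Kh}(L;\mathbb Z)$ and $\widetilde{Kh}(L';\mathbb Z)$ have no odd torsion.*

*Proof.* It suffices to show that each $\dim H_{ba}$ is the same for all fields of characteristic other than 2. Let $\rho(n_1,n_2,\dots)$ be the dimension of the reduced homology of the pretzel knot $P(n_1,n_2,\dots)$. By the theorem of [KWZ2] it does not depend on the order of the entries. For both links, $\dim H_{ba}=\rho(a,2,-b,-3)$.

In the quotient category, the terms $N_{4j}$ and $N_{5j}$ form the subcomplex
$$[N_{40}\to N_{41}\to N_{42}+N_{51}]\oplus[N_{50}\to N_{51}\to N_{52}]\cong Q_2\oplus Q_2$$
of $N$, with quotient $Q_3\otimes Q_2$. The quotient map has a chain section. It is the identity on all terms except
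$$N_{22}\mapsto N_{22}-SN_{40},\qquad N_{32}\mapsto N_{32}-N_{41}-SN_{50}.$$
So for any list $\mathbf n$ of odd integers,
$$\rho(5,2,\mathbf n)=\rho(3,2,\mathbf n)+2\rho(2,\mathbf n).$$
Taking mirror images and using $-\tfrac12=\tfrac12-1$, we also get
$$\rho(-5,2,\mathbf n)=\rho(-3,2,\mathbf n)+2\rho(2,\mathbf n).$$

These two formulas express $\rho(a,2,-b,-3)$ in terms of pretzel knots with at most 11 crossings. Now apply (C1). ∎

### 3.5 Proof of Theorem 3(b) and (c)

We turn the difference in module structure into torsion by taking connected sums, a technique used by Mukherjee and Schütz [MS]. We need one more published computation.

> **(C2)** $Kh(T_{5,6};\mathbb Z)$ has a $\mathbb Z/5$ summand, and $\widetilde{Kh}(T_{5,6};\mathbb Z)$ has no $5$-torsion [BN2], [T]. The full complex is given in [ILM, Example 3.18].

Work over $\mathbb Z_{(5)}$. Put $A=\mathbb Z_{(5)}[X]/(X^2)$ and $K_n=[A\xrightarrow{nX}A]$. Tying a knot $J$ into a component tensors the complex over $A$ with $CKh(J)$ [K2, Proposition 3.3]. The unknot gives $A$, and the trefoil gives $A\oplus K_2\cong A\oplus K_1$.

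By (C2), Gaussian elimination turns $CBN(T_{5,6})\otimes\mathbb Z_{(5)}$ into a complex with differential $Gd_1+G^2d_2+\cdots$. Then $d_1^2=0$. By (1) and the Smith normal form of $d_1$, the complex $CKh(T_{5,6})$ is a sum of shifts of $A$ and of complexes $K_{5^j}$ with $j\ge0$. By (C2), $K_5$ occurs at least once.

For a finite free complex $C$, let $\beta(C)$ be the number of $\mathbb Z/5$ summands of $H^*(C)$. This is the rank of the mod $5$ Bockstein, so it depends only on $C/25$. Write $\widetilde C$ for the reduced Khovanov complex. For finite free complexes $B,B'$ over $A$, attached at the two small circles, put
$$\Delta(B,B')=\beta\big(\widetilde C(L')\otimes B\otimes B'\big)-\beta\big(\widetilde C(L)\otimes B\otimes B'\big).$$
This function is additive in each variable. It treats $K_{5^j}$ like $A\oplus A$ when $j\ge2$.

Suppose $\Delta$ vanished on all nine pairs $(CKh(J),CKh(J'))$. By the decompositions above, it would then vanish on all pairs from $\{A,K_1,K_5\}$. So (b) follows from the next claim.

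**Claim.** $\Delta(K_5,K_5)\ge1$.

Let $H=\widetilde{Kh}(\,\cdot\,;\mathbb F_5)$. By Lemma 7, the Bockstein of $\widetilde C$ is zero. The Bockstein complex of $\widetilde C\otimes K_5\otimes K_5$ is therefore the Koszul complex
$$H\xrightarrow{\ z\,\mapsto\,(Xz,\,Yz)\ }H\oplus H\xrightarrow{\ (z,z')\,\mapsto\,Yz-Xz'\ }H .$$

Tying a trefoil into the circle carrying $X$ gives reduced homology of dimension $3\dim H-2\operatorname{rk}X$. By the theorem of [KWZ2], both this dimension and $\dim H$ are the same for $L$ and $L'$. So $\operatorname{rk}X$ is the same for both links, and likewise $\operatorname{rk}Y$. Let $\sigma=\operatorname{rk}X+\operatorname{rk}Y$.

For $L$, the first Koszul map has rank at most $\sigma$. The second has rank $\sigma-1$ by part (a).

For $L'$, the second map has rank $\sigma$ by part (a). Moreover $YXH_{15}\subset XH\cap YH=0$, and $Y$ is injective on $H_{11}$ because $\theta\ne0$. Hence $XH_{15}=0$. So $X$ is nonzero only on the summand $H_{55}$, where $Y$ vanishes. The first map therefore also has rank $\sigma$.

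Thus $\Delta(K_5,K_5)\ge2\sigma-(2\sigma-1)=1$. This proves the claim and part (b).

For (c), regard $K_1$ as a complex of $\mathbb Z_{(5)}[G]$-modules via $G=2X$. It is the derived tensor product of $\mathbb Z_{(5)}[G]/G^2$ with $\mathbb Z_{(5)}[G]/G$, so it is quasi-isomorphic to two shifted copies of $\mathbb Z_{(5)}[G]/G$. By (1), tying a trefoil into the based component of any link $\Lambda$ gives
$$\beta\big(CKh(\Lambda\#T_{2,3})\big)=\beta\big(CKh(\Lambda)\big)+2\beta\big(\widetilde C(\Lambda)\big).$$
The last term differs for the two mutants found in (b). So their unreduced homologies have different numbers of $\mathbb Z/5$ summands, either before or after tying in the trefoil. ∎
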